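\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bV}{\mathbf V}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\CM}{\mathcal C^M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ef}{E_{\rm free}}
\newcommand{\FH}{f_{\rm FH}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Sharp convergence condition for Navier--Stokes--Allen--Cahn]{Quasianalyticity is the sharp condition for convergence to equilibrium in the conserved Navier--Stokes--Allen--Cahn system}
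\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conserved Navier--Stokes--Allen--Cahn system with a singular potential in dimensions two and three. Grasselli, Hurm and Poiatti proved that weak solutions eventually separate from the pure phases and, if the potential is analytic, converge to a single equilibrium.

We first show that separation is instantaneous, with an explicit bound that depends on the solution only through its mass. We then determine the Denjoy--Carleman classes of potentials that force convergence: they are exactly the quasianalytic ones. In such a class, for a merely continuous viscosity, every weak solution converges in the energy norm at an algebraic rate. In every other class we construct a small perturbation of the Flory--Huggins potential and a global strong solution that accumulates at a continuum of equilibria. The construction also gives nonconvergent bounded solutions of $\partial_tu=\Delta u-f'(u)$ on a bounded domain, with $f$ independent of $x$.
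\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the longtime behavior of an incompressible binary fluid of constant density in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The velocity $\bv$, the pressure $\pi$ and the phase field $\vp$ solve
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\bv+(\bv\cdot\nabla)\bv-\dv(\nu(\vp)D\bv)+\nabla\pi=\mu\nabla\vp,\quad \dv\bv&=0&&\text{in }\Omega\times(0,\infty),\\
\partial_t\vp+\bv\cdot\nabla\vp+\mu-\overline\mu=0,\quad \mu&=-\Delta\vp+f'(\vp)&&\text{in }\Omega\times(0,\infty),\\
\bv=\mathbf 0,\quad \partial_{\mathbf n}\vp&=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}
\end{equation}
with initial datum $(\bv_0,\vp_0)$. A bar denotes the mean over $\Omega$, and $D$ is the symmetric gradient. The model potential is that of Flory and Huggins,
\[
\FH(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_0}2s^2,\qquad 0<\theta<\theta_0 .
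\]

Global weak solutions were constructed by Giorgini, Grasselli and Wu \cite{GGW}. Grasselli, Hurm and Poiatti \cite{GHP}, developing a method from \cite{GP}, showed that each weak solution stays away from $\pm1$ after an unspecified time. For real analytic $f$ they proved convergence to one equilibrium. The convergence holds in $\mathbf H^s\times H^r$, $s<0$, $r<1$, if $\nu$ is continuous, and in stronger norms if $\nu$ is Lipschitz.

Here we prove that separation needs no waiting time, and that convergence holds in $\mathbf L^2\times H^1$, with a rate, for continuous $\nu$. Our main concern is the analyticity assumption. We show that it can be weakened to quasianalyticity and, on the Denjoy--Carleman scale, no further. In particular, neither $C^\infty$ nor Gevrey regularity of $f$ is sufficient.

Nonconvergent bounded solutions of $\partial_tu=\Delta u+g(x,u)$ were found by Pol\'a\v cik and Rybakowski \cite{PR} and by Pol\'a\v cik and Simondon \cite{PS}. Like them, we work on a finite-dimensional invariant manifold. Their nonlinearities depend on $x$, whereas in \eqref{sys} only a function of one variable can be chosen. Park and Pego \cite{PP} obtained nonconvergence for the conserved equation without diffusion, by a different mechanism. We know of no earlier example with diffusion on a bounded domain and a nonlinearity independent of $x$, even without a fluid.

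The positive result combines Simon's reduction \cite{Si} with the \L ojasiewicz inequality of Bierstone and Milman \cite{BM}. The separation estimate is in the spirit of the universal bounds of Ball and \c Seng\"ul \cite{BS} for the equation without diffusion.

Section \ref{s:not} fixes the setting and Section \ref{s:main} states the results. Separation, convergence and nonconvergence are proved in Sections \ref{s:sep}, \ref{s:conv} and \ref{s:non}, respectively.

\section{Notation and basic assumptions}\label{s:not}

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item \textbf{Function spaces.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, and $L^2_0$ for the functions of mean zero. We set $H^2_N=\{u\in H^2(\Omega):\partial_{\mathbf n}u=0\}$. The space of solenoidal fields in $\mathbf H^1_0(\Omega)$ is $\bV$, its closure in $\mathbf L^2$ is $\mathbf L^2_\sigma$, and $A_S:\bV\to\bV'$ is the Stokes operator.

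\item \textbf{Denjoy--Carleman classes.} A \emph{weight} is a positive, logarithmically convex sequence $M=(M_j)_{j\ge0}$ with $M_0=1$ and $M_{j+1}\le C^{j+1}M_j$. Then $M_iM_j\le M_{i+j}$, and $M_j^{1/j}$ is nondecreasing. The class $\CM$ consists of the smooth functions $u$ that satisfy, on each compact set,
\[
|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}\quad\text{for all }\alpha .
\]
It is an algebra, is closed under differentiation, and contains the analytic functions. We call $M$ \emph{quasianalytic} if
\begin{equation}\label{DC}
\sum_{j\ge1}\frac1{jM_j^{1/j}}=\infty .
\end{equation}
By the Denjoy--Carleman theorem \cite[Theorems 19.10, 19.11]{Ru}, this holds exactly when functions in $\CM$ are locally determined by their Taylor series. Otherwise $\CM(\R)$ contains cutoff functions.
\end{enumerate}

Our standing assumptions are those used for the weak solutions of \cite{GHP}.
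\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^2$.
\item $\nu\in C([-1,1])$ and $\nu\ge\nu_*>0$.
\item $f(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0>0$, $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $\inf F''>0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\end{enumerate}

\section{Main results}\label{s:main}

Put $\Ef(\vp)=\int_\Omega\big(\frac12|\nabla\vp|^2+f(\vp)\big)dx$ and $E(t)=\frac12\|\bv(t)\|^2+\Ef(\vp(t))$.

\begin{definition}
Let $\bv_0\in\mathbf L^2_\sigma$ and $\vp_0\in H^1$, with $|\vp_0|\le1$ and $m:=\overline{\vp_0}\in(-1,1)$. A weak solution is a pair with this initial datum such that, for all $T>0$,
\begin{gather*}
\bv\in C_w([0,T];\mathbf L^2_\sigma)\cap L^2(0,T;\bV),\qquad \mu=-\Delta\vp+f'(\vp)\in L^2(0,T;L^2),\\
\vp\in C_w([0,T];H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;(H^1)'),\qquad|\vp|<1\text{ a.e.},
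\end{gather*}
the evolution equations in \eqref{sys} hold in $\bV'$ and $(H^1)'$, and, for $s=0$ and almost every $s>0$,
\begin{equation}\label{EI}
E(t)+\int_s^t\big(\|\sqrt{\nu(\vp)}D\bv\|^2+\|\mu-\overline\mu\|^2\big)d\tau\le E(s)\qquad\text{for all }t\ge s .
\end{equation}
\end{definition}

Weak solutions exist \cite[Theorem 3.1, Remark 3.3]{GHP} and satisfy $\overline{\vp(t)}=m$. An \emph{equilibrium} is a function $\vp_*\in H^2_N$ for which $-\Delta\vp_*+f'(\vp_*)$ is constant.

\begin{theorem}[Instantaneous separation]\label{t:sep}
Assume \textup{(A1)--(A3)}, and set $k=\frac{1+|m|}2$ and $c_m=\frac{1-|m|}{3+|m|}$. Let $\tau>0$, and let $b\in(k,1)$ be so close to $1$ that
\begin{equation}\label{bcond}
c_m\min_\pm|F'(\pm b)-F'(\pm k)|\ge2\theta_0+\frac{1-b}\tau .
\end{equation}
Then every weak solution with mean $m$ satisfies $\|\vp(t)\|_{L^\infty}\le b$ for all $t\ge\tau$. If $\|\vp_0\|_{L^\infty}\le b$, this bound holds for all $t\ge0$.
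\end{theorem}

\begin{remark}
The weak-strong principle \cite[Theorem 3.10]{GHP} requires a strictly separated datum for the strong solution and $F'(\vp)\in L^4(0,T;L^4)$ for the weak one. By Theorem \ref{t:sep}, the second condition is automatic when both solutions start from the same datum.
\end{remark}

\begin{theorem}[Convergence]\label{t:conv}
Assume \textup{(A1)--(A3)}, and let $f\in\CM(-1,1)$ for a quasianalytic weight $M$. For every weak solution there are an equilibrium $\vp_\infty$ and constants $C>0$, $\vartheta\in(0,\frac12)$ such that
\[
\|\bv(t)\|+\|\vp(t)-\vp_\infty\|_{H^1}\le C(1+t)^{-\vartheta/(1-2\vartheta)}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{theorem}[Nonconvergence]\label{t:non}
Let $d\in\{2,3\}$ and $0<\theta<\theta_0$. There is a smooth domain $\Omega$, an annulus if $d=2$ and a solid torus if $d=3$, with the following property. Let $M$ be a weight that is not quasianalytic, let $\nu>0$ be constant, and let $\eta\in(0,1)$. Then there are
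\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item a potential $f\in\CM(-1,1)$ satisfying \textup{(A3)}, with $f=\FH$ outside $(-\eta,\eta)$ and $\|f-\FH\|_{C^2}<\eta$;
\item a solution of \eqref{sys} with $m=0$, equality in \eqref{EI}, and
\[
(\bv,\vp)\in L^\infty(0,\infty;\mathbf H^2\times H^2)\cap W^{1,\infty}(0,\infty;\mathbf L^2\times H^1),
\]
\end{enumerate}
such that $(\bv(t),\vp(t))$ accumulates in $\mathbf L^2\times H^1$, as $t\to\infty$, at $(\mathbf 0,\vp_*)$ for uncountably many equilibria $\vp_*$. No two of these differ by a rotation about the axis of $\Omega$.

The same conclusion, without $\bv$, holds for each of the Neumann problems $\partial_tu=\Delta u-f'(u)+\overline{f'(u)}$ and $\partial_tu=\Delta u-f'(u)$.
\end{theorem}

Together, the last two theorems give the announced characterization.

\begin{corollary}
Let $d\in\{2,3\}$ and let $M$ be a weight. The following are equivalent.
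\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $M$ is quasianalytic.
\item Whenever \textup{(A1)--(A3)} hold and $f\in\CM(-1,1)$, every weak solution converges as $t\to\infty$.
\end{enumerate}
In \textup{(b)} one may use either distributional convergence or the norm of $\mathbf L^2\times H^1$.
\end{corollary}

\begin{remark}
For $M_j=(\ln(j+e))^{\alpha j}$, $\alpha\ge0$, property \textup{(b)} holds if and only if $\alpha\le1$. The analytic case is $\alpha=0$. Property \textup{(b)} fails in every Gevrey class $M_j=j!^{s-1}$, $s>1$. We do not claim that nonconvergence occurs in every domain, or that it is stable under perturbation of the data.
\end{remark}

\section{Proof of Theorem \ref{t:sep}: Instantaneous separation}\label{s:sep}

Let $y(t)=\max\{b,1-(1-b)t/\tau\}$, or $y\equiv b$ if $\|\vp_0\|_{L^\infty}\le b$. Then $w=(\vp-y)^+$ vanishes at $t=0$. We test the equation for $\vp$ with $w$. The transport term equals $\frac12\int_\Omega\bv\cdot\nabla w^2\,dx=0$, and $|\vp-m|\le2$. Hence, for almost every $t>0$,
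\begin{equation}\label{sep1}
\frac12\frac d{dt}\|w\|^2+(q-\overline q,w)\le(2\theta_0-y')\int_\Omega w\,dx,\qquad q:=F'(\vp)-F'(y)\in L^2(\Omega).
\end{equation}
Write $q=q^+-q^-$. Both $q^+$ and $w$ are nondecreasing functions of $\vp$, so
\[
(q^+-\overline{q^+},w)=\frac1{2|\Omega|}\iint_{\Omega\times\Omega}\big(q^+(x)-q^+(x')\big)\big(w(x)-w(x')\big)\,dx\,dx'\ge0 .
\]
Since $q^-w=0$, it follows that $(q-\overline q,w)\ge\overline{q^-}\int_\Omega w\,dx$.

Markov's inequality for $1+\vp$ gives
\[
|\{\vp\le k\}|\ge\Big(1-\frac{1+m}{1+k}\Big)|\Omega|\ge c_m|\Omega| .
\]
Thus $\overline{q^-}\ge c_m(F'(b)-F'(k))\ge2\theta_0-y'$ by \eqref{bcond}. Now \eqref{sep1} shows that $\|w\|$ is nonincreasing, so $\vp\le y$. The lower bound follows by applying the same argument to $-\vp$ and $F(-\,\cdot)$. \qed

\section{Proof of Theorem \ref{t:conv}: Convergence}\label{s:conv}

We use the following result of Bierstone and Milman \cite[Section 6]{BM}. If $M$ is quasianalytic, $\gamma$ is of class $\CM$ near $0\in\R^n$, and $\gamma(0)=0$, then
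\begin{equation}\label{BM}
|\gamma|^{1-\vartheta}\le C|\nabla\gamma|\quad\text{near }0,\qquad\text{for some }C>0,\ \vartheta\in(0,\tfrac12).
\end{equation}
Set $\cM(\phi)=-\Delta\phi+f'(\phi)-\overline{f'(\phi)}$.

\begin{lemma}\label{l:LS}
Let $\vp_*$ be an equilibrium with $\|\vp_*\|_{L^\infty}<1$. There are $C>0$ and $\vartheta\in(0,\frac12)$ such that
\[
|\Ef(\vp_*+u)-\Ef(\vp_*)|^{1-\vartheta}\le C\|\cM(\vp_*+u)\|
\]
for all sufficiently small $u\in H:=H^2_N\cap L^2_0$.
\end{lemma}

\begin{proof}
Let $J(u)=\Ef(\vp_*+u)-\Ef(\vp_*)$ and $S(u)=\cM(\vp_*+u)$, so that $J'(u)h=(S(u),h)$. Since $H\subset L^\infty$, the map $S:H\to L^2_0$ is smooth near $0$. There it satisfies $\|S^{(k)}\|\le C^kk!M_{k-1}$ for $k\ge2$, because $M_{k+1}\le C^kM_{k-1}$.

The operator $S'(0)$ is self-adjoint in $L^2_0$ with compact resolvent. Let $\Pi$ be the orthogonal projection onto its kernel. Then $S+\Pi$ has a smooth local inverse $R$, with $R(0)=0$.

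We estimate $R$ by majorants, as in \cite[Section 4]{BM}. Let $r_n=\sup\|R^{(n)}\|/n!$, the supremum being taken over a fixed small ball. Fa\`a di Bruno's formula for $(S+\Pi)\circ R=\mathrm{id}$ gives
\[
r_n\le r_1\sum_{k=2}^nC^kM_{k-1}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}r_{n_1}\cdots r_{n_k},\qquad n\ge2 .
\]
We have $M_{k-1}M_{n_1-1}\cdots M_{n_k-1}\le M_{n-1}$. By induction, $r_n\le z_nM_{n-1}$, where $z(t)=\sum_{n\ge1}z_nt^n$ solves $z=r_1t+r_1\sum_{k\ge2}(Cz)^k$. This solution is analytic near $0$, so $z_n\le C_1^n$.

For $\xi\in\ker S'(0)$ put $\gamma(\xi)=J(R(\xi))$. Since $S(R(\xi))=\xi-\Pi R(\xi)$, we have $\gamma'(\xi)h=(\xi-\Pi R(\xi),\Pi R'(\xi)h)$. Hence $\gamma\in\CM$ and \eqref{BM} applies. If the kernel is trivial, then $\gamma=0$.

Given a small $u$, let $\xi=\Pi u$. Then $u=R(S(u)+\xi)$, so $\|u-R(\xi)\|_H\le C\|S(u)\|$. Thus $\|S\|\le C\|S(u)\|$ on the segment from $u$ to $R(\xi)$, and
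\[
|J(u)-\gamma(\xi)|\le C\|S(u)\|^2,\qquad|\nabla\gamma(\xi)|\le C\|S(u)\| .
\]
Together with \eqref{BM}, this proves the lemma.
\end{proof}

Fix a weak solution. By Theorem \ref{t:sep}, $\|\vp(t)\|_{L^\infty}\le b<1$ for $t\ge1$. Let $\mathcal T\subset[1,\infty)$ be the full-measure set of times $s$ at which \eqref{EI} holds, $\bv(s)\in\bV$ and $\vp(s)\in H^2_N$. Along $\mathcal T$ the energy decreases to a limit $E_\infty$. Put
\[
\cD^2=\nu_*\|D\bv\|^2+\|\cM(\vp)\|^2,\qquad Y(t)=\int_t^\infty\cD^2\,ds .
\]
Then $Y\le E-E_\infty$ on $\mathcal T$.

Suppose that $\mathcal T\ni s_n\to\infty$ and $\cD(s_n)\to0$. Then $\bv(s_n)\to\mathbf 0$ by Korn's inequality. By separation, $\vp(s_n)$ is bounded in $H^2$, so a subsequence converges uniformly. Along it, $\Delta\vp(s_n)$ converges in $L^2$. Therefore
\begin{equation}\label{sub}
\vp(s_n)\to\vp_*\text{ in }H^2\text{ along a subsequence},\qquad\cM(\vp_*)=0,\qquad\Ef(\vp_*)=E_\infty .
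\end{equation}

We claim that, for some $C>0$ and $\vartheta\in(0,\frac12)$,
\begin{equation}\label{LSt}
(E(s)-E_\infty)^{1-\vartheta}\le C\cD(s)\qquad\text{for all large }s\in\mathcal T .
\end{equation}
Otherwise $(E(s_n)-E_\infty)^{1-1/n}>n\cD(s_n)$ for some $\mathcal T\ni s_n\to\infty$. Then $\cD(s_n)\to0$ and \eqref{sub} applies. Lemma \ref{l:LS} and $\|\bv\|\le C\cD$ give \eqref{LSt} along the subsequence, which is a contradiction.

For almost every large time with $Y>0$, \eqref{LSt} gives $Y'\le-cY^{2-2\vartheta}$ and $-(Y^\vartheta)'\ge c\cD$. With $p=1/(1-2\vartheta)$ we obtain, for large $t$,
\[
Y(t)\le Ct^{-p},\qquad\int_t^\infty\cD\,ds\le Ct^{-\vartheta p}.
\]
As $|\vp|\le1$, the equation gives $\|\partial_t\vp\|_{(H^1)'}\le C\cD$. So $\vp(t)$ has a limit $\vp_\infty$ in $(H^1)'$, and $u=\vp-\vp_\infty$ satisfies $\|u(t)\|_{(H^1)'}\le Ct^{-\vartheta p}$.

For every large $t$ there is $s\in\mathcal T\cap(t/2,t)$ with $\cD(s)^2\le Ct^{-p-1}$. By \eqref{sub}, $\vp_\infty$ is an equilibrium with free energy $E_\infty$. Since $p+1=2(1-\vartheta)p$, \eqref{EI} and \eqref{LSt} also give $E(t)-E_\infty\le Ct^{-p}$.

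Finally, expand the energy at $\vp_\infty$. The linear term vanishes because $\overline u=0$, and $f''\ge-\theta_0$. Hence
\[
\|\bv(t)\|^2+\|\nabla u(t)\|^2\le2(E(t)-E_\infty)+\theta_0\|u(t)\|^2\le Ct^{-p}+C\|u(t)\|_{(H^1)'}\|\nabla u(t)\| .
\]
Young's and Poincar\'e's inequalities finish the proof. \qed

\section{Proof of Theorem \ref{t:non}: Nonconvergence}\label{s:non}

Let $\lambda=\theta_0-\theta$. If $f(s)=-\frac\lambda2s^2$ near $0$, then all small Neumann eigenfunctions with eigenvalue $\lambda$ are equilibria. We add a flat perturbation that is felt only near the maxima and the minima of such a function. These two contributions push in opposite directions along a curve on which the maximum and the minimum are constant. We arrange for them to dominate in turn.

\subsection{The domain}
``Rotation'' means rotation about the axis of $\Omega$, or about its center if $d=2$. Gradients on an eigenspace refer to the $L^2$ scalar product.

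\begin{lemma}\label{l:geo}
There are an annulus or solid torus $\Omega$ and a finite group $\Sigma$ of its isometries, commuting with rotations, with the following property. Let $K$ be the space of $\Sigma$-invariant $a\in H^2_N$ with $-\Delta a=\lambda a$. There are a bounded, open, rotation-invariant set $\cO\subset K$, a point $a_*\in\cO$, constants $L_\pm,c_\pm>0$, and smooth rotation-invariant functions $\xi_0$ and $A_\pm>0$ on $\cO$ such that, with
\[
y_\pm(s)=\frac{\pm s-\max(\pm a_*)}{L_\pm},\qquad\xi_\pm(a)=\max_{\overline\Omega}y_\pm(a),
\]
the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The map $\xi=(\xi_+,\xi_-,\xi_0):\cO\to\R^3$ is a smooth submersion, its fibers are the rotation orbits, and $\xi(a_*)=0$.
\item At $a_*$ we have $A_\pm|\nabla\xi_\pm|=1$, $\nabla\xi_0\cdot\nabla\xi_\pm=0$ and $\nabla\xi_0\cdot\nabla A_\pm=\pm1$.
\item For $a\in\cO$ and every continuous function $u$ vanishing on $(-\infty,0]$,
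\[
c_\pm\int_\Omega u(y_\pm(a))\,dx=\int_0^\infty u(\xi_\pm(a)-t)\,t^{d/2-1}j_\pm(a,\sqrt t)\,dt .
\]
Here $j_\pm(a,0)=A_\pm(a)$, and $j_\pm$ is smooth with bounded derivatives on $\cO\times[0,r_0]$, where $r_0^2>\sup_\cO\xi_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the eigenspace.} Let $B$ be the unit ball of $\R^{d-1}$, and consider the tube with cross-section $B$ around a circle of radius $L$. Use coordinates $s\in B$, where $L+s_1$ is the distance from the axis, and the polar angle $\psi/N$, with $N\in\mathbb N$. Let $\Sigma$ be generated by the rotation through $2\pi/N$ and, if $d=3$, by the reflection $s_2\mapsto-s_2$. Invariant functions are $2\pi$-periodic in $\psi$. With $\beta=N/L$ and $w=1+s_1/L$,
\[
\Delta=w^{-1}\dv_s(w\nabla_s)+\beta^2w^{-2}\partial_\psi^2 .
\]

For $w\equiv1$ the eigenvalues are $\Lambda_i+\beta^2n^2$, where $0=\Lambda_0<\Lambda_1<\Lambda_2\le\dots$ are the Neumann eigenvalues of $B$, restricted to functions even in $s_2$ if $d=3$. We have $\Lambda_2>2\Lambda_1$. Indeed, $(\sqrt{\Lambda_1},\sqrt{\Lambda_2})$ is $(\pi/2,\pi)$ for $d=2$ and $(1.84\ldots,3.05\ldots)$ for $d=3$.

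The eigenfunction $\Phi$ for $\Lambda_1$ is a multiple of $\sin(\pi s_1/2)$, respectively of $J_1(\sqrt{\Lambda_1}|s|)s_1/|s|$. Normalize it by $\Phi(e_1)=1$. It is odd, and $|\Phi|<1$ except at $\pm e_1$. Moreover $\nabla\Phi(e_1)=0$, and $D^2\Phi(e_1)$ is negative definite; for $d=3$ its eigenvalues are $-1$ and $1-\Lambda_1$.

At $\beta_0=\sqrt{\Lambda_1/15}$, the eigenvalues with $(i,n)=(1,1)$ and $(0,4)$ cross transversally, and no other pair has the same value. Each of the two is simple in the separated problem for its angular frequency. By perturbation theory and the intermediate value theorem, for large $N$ there is $\beta_N\to\beta_0$ such that they coincide for the tube with $L=N/\beta_N$. By the min-max principle, the other eigenvalues stay away. The eigenspace therefore consists of the rotations of
\[
a=r_1R_1(s)\cos\psi+r_2R_2(s)\cos(4\psi+\gamma),
\]
where $R_1\to\Phi$ and $R_2\to1$ in $C^\infty(\overline B)$ as $N\to\infty$. For $r_1,r_2>0$, the triple $(r_1,r_2,\gamma)$ gives coordinates on the space of orbits. Once $N$ is fixed, we dilate the tube so that the eigenvalue becomes $\lambda$.

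\emph{Step 2: extrema in the limit.} Take $R_1=\Phi$, $R_2=1$ and $4r_2>r_1$. Then
\[
S_\pm:=\max(\pm a)=\max_{|\psi|\le\pi/2}H_\pm(\psi),\qquad H_\pm=r_1\cos\psi\pm r_2\cos(4\psi+\gamma).
\]
Let first $\gamma=0$. The unique maximizer of $H_+$ is $\psi_+=0$. Since
\[
H_-'=\sin\psi\,(16r_2\cos\psi\cos2\psi-r_1),
\]
the maximizers of $H_-$ are $\pm\psi_-$, for some $\psi_-\in(0,\pi/4)$. All these maxima are nondegenerate.

Continue $\psi_+$ and $\psi_-$ smoothly in $(r_1,r_2,\gamma)$, and let $S_\pm$ denote the values on these two branches. At $\gamma=0$ we have $dS_+=dr_1+dr_2$ and $\partial_\gamma S_-=r_2\sin4\psi_->0$. In particular, for small $\gamma>0$ the two branches are the unique maximizers. Also, $dS_+$ and $dS_-$ are independent, and at $\gamma=0$ their common kernel is spanned by a vector $\tau=(1,-1,\tau_3)$.

Put $P_\pm=r_1\cos\psi_\pm$ and $Q_\pm=S_\pm-P_\pm$. The relations $H_\pm'(\psi_\pm)=0$ and $H_\pm''(\psi_\pm)<0$ give
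\begin{equation}\label{PQ}
16Q_\pm^2-P_\pm^2=16r_2^2-r_1^2>0,\qquad P_\pm+16Q_\pm>0 ,
\end{equation}
and hence $Q_\pm>0$. The corresponding maximum points of $\pm a$ are $(\pm e_1,\psi_\pm)$ and $(\mp e_1,\psi_\pm+\pi)$. At both, the Hessian of $\pm a$ is negative definite. The absolute value of its determinant is a fixed multiple of
\[
\mathsf D_\pm=P_\pm^{d-1}(P_\pm+16Q_\pm).
\]

Along $\tau$ we have $\partial_\tau Q_\pm=-\partial_\tau P_\pm$. Thus \eqref{PQ} yields $\partial_\tau P_\pm=(r_1+16r_2)/(P_\pm+16Q_\pm)>0$, and
\[
\partial_\tau\mathsf D_\pm=16(d-1)P_\pm^{d-2}(Q_\pm-k_dP_\pm)\,\partial_\tau P_\pm,\qquad k_d=\frac{16-d}{16(d-1)}>\frac14 .
\]
At $\gamma=0$ we have $P_-<P_+=r_1$, so \eqref{PQ} gives $Q_-/P_->Q_+/P_+=r_2/r_1$. For $r_2/r_1$ slightly below $k_d$ we therefore have $\partial_\tau\mathsf D_+<0<\partial_\tau\mathsf D_-$. These signs along the common kernel of $dS_\pm$ persist for small $\gamma>0$. Fix such a point $(r_1,r_2,\gamma)$.

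\emph{Step 3: large $N$.} Apply the implicit function theorem on $\partial\Omega$ and use the Neumann condition. Near the chosen parameters, each of the four extremal points persists as a nondegenerate critical point of $a$ on $\partial\Omega$. Its value and its Hessian are smooth in $(r_1,r_2,\gamma)$ and converge in $C^1$ to those of Step 2. No other point can be a global extremum. Fix $N$ large.

Pass to a smaller open set of parameters on which the two candidate values for the maximum agree either everywhere or nowhere, and likewise for the minimum. Choose $a_*$ there. Then $S_\pm=\max(\pm a)$ and
\[
\widetilde A_\pm(a)=\sum_{x:\ \pm a(x)=S_\pm}|\det D^2a(x)|^{-1/2}
\]
are smooth, and $\nabla S_+$, $\nabla S_-$ are independent. Let $e\in K$ be a unit vector orthogonal to $\nabla S_\pm(a_*)$ and to the orbit of $a_*$. By Step 2, its sign can be chosen so that $\partial_e\widetilde A_+>0>\partial_e\widetilde A_-$ at $a_*$.

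Set $A_\pm=\widetilde A_\pm/|\partial_e\widetilde A_\pm(a_*)|$ and $L_\pm=A_\pm(a_*)|\nabla S_\pm(a_*)|$. Take an invariant function $\xi_0$ with $\xi_0(a_*)=0$ and $\nabla\xi_0(a_*)=e$. Then (i) and (ii) hold on a small neighborhood $\cO$ of the orbit of $a_*$.

\emph{Step 4: the integral formula.} Near a maximum point of $\pm a$, use boundary normal coordinates $(x',x_d)$, $x_d\ge0$. The Neumann condition gives
\[
y_\pm(a(x))=y_\pm(a(x',0))-x_d^2\,\omega(a,x),
\]
with $\omega$ smooth and positive. Apply the Morse lemma with parameters to the first term, and set $z_d=x_d\sqrt\omega$. This gives half-ball coordinates $z$, smooth in $a$, in which $y_\pm(a)=\xi_\pm(a)-|z|^2$. The Jacobian at $z=0$ is a fixed multiple of $|\det D^2a|^{-1/2}$. If $\cO$ is small, then $y_\pm(a)<0$ outside these charts. Polar coordinates with $t=|z|^2$ give (iii) near $a_*$, and rotation extends it to $\cO$.
\end{proof}

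Let $\varrho\in(-1,1)$ be the scalar product of the unit vectors $A_\pm\nabla\xi_\pm$ at $a_*$. Fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
e^{-\delta}>|\varrho| .
\end{equation}
We shall choose small parameters $h$, $\zeta$, $\epsilon$, in this order, and then a sequence $\kappa$. The constants in $c$, $C$ and $O(\cdot)$ are independent of these and of the index $n$ below, while $C_h$ may depend on $h$. The symbol $o(1)$ refers to $n\to\infty$ with $h,\zeta,\epsilon$ fixed, uniformly in everything else.

\subsection{A family of potentials}
Since \eqref{DC} fails, we can define
\[
\rho(\sigma)=\sum_{i\ge1}\frac1{M_i^{1/i}(i+\sigma)},\qquad\ell(\sigma)=-\rho'(\sigma),\qquad\sigma>0 .
\]
Both functions decrease to $0$. Let $\sigma(\cdot)$ denote the inverse of $\rho$. For $\sigma\ge1$ and $j\ge1$,
\begin{equation}\label{ell}
\ell(\sigma)\ge c\sigma^{-2},\qquad0\le-\ell'(\sigma)\le\frac{2\ell(\sigma)}\sigma,\qquad(\sigma\ell(\sigma))^{-j}\le C^jM_je^{\sigma/12}.
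\end{equation}
The first two bounds are immediate. For the third, keep only the first $\min\{j,\lfloor\sigma\rfloor\}$ terms of the series for $\ell$. This gives $(\sigma\ell)^{-1}\le4M_j^{1/j}\max\{2,\sigma/j\}$, and $(\sigma/j)^j\le12^je^{\sigma/12}$.

Let $0<h<\delta^2/64$, and let $\kappa=(\kappa_n^\pm)_{n\ge1}$ have entries in $[0,2]$. With $\operatorname{sinc}z=(\sin z)/z$, define
\[
\sigma_n^\pm=\Big(n+\frac12\pm\frac{(-1)^n}4\Big)\delta,\qquad
q_\pm(\sigma)=1-\sum_{n\ge1}\kappa_n^\pm\operatorname{sinc}^2\frac{\sigma-\sigma_n^\pm}h,\qquad
\Gamma_\pm(\sigma)=\int_\sigma^\infty e^{-t}q_\pm(t)\,dt .
\]
On $[n\delta,(n+1)\delta]$, the terms with index different from $n$ sum to $O(h^2)$, and the remaining term has integral $O(h)$. Hence, on this interval and for small $h$,
\begin{equation}\label{q}
\begin{gathered}
|q_\pm|\le1+Ch\le2,\qquad\Gamma_\pm(\sigma)=e^{-\sigma}(1+O(h)),\\
q_\pm(\sigma)\ge1-Ch\ \text{ if }|\sigma-\sigma_n^\pm|\ge\sqrt h\text{ or }\kappa_n^\pm=0,\qquad
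q_\pm(\sigma_n^\pm)\le-1\ \text{ if }\kappa_n^\pm=2 .
\end{gathered}
\end{equation}
Set $G_\pm(y)=\Gamma_\pm(\sigma(y))$ for $0<y\le\rho(2)$, and $G_\pm(y)=0$ for $y\le0$. Define
\[
g_\pm=G_\pm'\quad\text{if }d=2,\qquad g_\pm(y)=\frac2\pi\int_0^\infty G_\pm''(y-t)\,t^{-1/2}\,dt\quad\text{if }d=3 .
\]

\begin{lemma}\label{l:reg}
The functions $G_\pm$ and $g_\pm$ are smooth, and for all $j\ge0$ and $0<y\le\rho(2)$,
\begin{equation}\label{flat}
|G_\pm^{(j)}(y)|+|g_\pm^{(j)}(y)|\le C_h^{j+1}j!\,M_j\,e^{-2\sigma(y)/3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\operatorname{sinc}z|^2\le Ce^{2|\operatorname{Im}z|}/(1+|z|^2)$, the functions $\Gamma_\pm$ are entire, and
\[
|\Gamma_\pm(z)|\le C_he^{-\operatorname{Re}z+2|\operatorname{Im}z|/h}.
\]
Fix $\sigma\ge2$. On the disc $|z-\sigma|\le h\sigma/12$ we get $|\Gamma_\pm|\le C_he^{-3\sigma/4}$. Termwise comparison shows that $|\rho'(z)-\rho'(\sigma)|\le\ell(\sigma)/2$ there. So the inverse of $\rho$ extends holomorphically to the disc of radius $h\sigma\ell(\sigma)/24$ about $\rho(\sigma)$, with values in the first disc.

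Cauchy's estimates and \eqref{ell} now give the bound for $G_\pm$. In particular, all its derivatives vanish as $y\downarrow0$. The bound for $g_\pm$ follows, because $M_{j+2}\le C^{j+1}M_j$ and $\sigma(\cdot)$ is decreasing.
\end{proof}

Fix $\chi\in\CM(\R)$ equal to $1$ on $(-\infty,\rho(4)]$ and to $0$ on $[\rho(3),\infty)$, and put
\[
g(s)=g_\kappa(s)=\sum_\pm c_\pm\,(\chi g_\pm)(y_\pm(s)).
\]
Then $g\in\CM(\R)$ vanishes near $0$ and outside a fixed compact set, and $\|g\|_{C^3}\le C_h$. By dominated convergence and \eqref{flat}, the map $\kappa\mapsto g_\kappa\in C^1_b(\R)$ is continuous for the product topology.

For $a\in\cO$ with $\xi_\pm(a)\le\rho(4)$ we claim that
\begin{equation}\label{red}
\cE(a):=\int_\Omega g(a)\,dx=\sum_\pm\int_0^\infty G_\pm'(\xi_\pm(a)-t)\,\alpha_\pm(a,\sqrt t)\,dt,\qquad\alpha_\pm(a,0)=A_\pm(a),
\end{equation}
where $\alpha_\pm$ is smooth with bounded derivatives and independent of $h$ and $\kappa$. For $d=2$ this is Lemma \ref{l:geo}(iii). For $d=3$, that formula and Fubini's theorem give the terms $\int_0^\infty G_\pm''(\xi_\pm-t)k_\pm(a,t)\,dt$, where
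\[
k_\pm(a,t)=\frac{2t}\pi\int_0^1\Big(\frac r{1-r}\Big)^{1/2}j_\pm(a,\sqrt{tr})\,dr .
\]
An integration by parts yields \eqref{red} with $\alpha_\pm(a,\sqrt t)=\partial_tk_\pm(a,t)$.

\subsection{Reduction to an ordinary differential equation}
Suppose for the moment that
\begin{equation}\label{floc}
f(s)=-\frac\lambda2s^2+\eps^3g(s/\eps)
\end{equation}
on the range of $\vp$, and write $(\bv,\vp)=\eps U$ with $U=(\bw,\phi)$. Modulo gradients, $\mu\nabla\vp=-\dv(\nabla\vp\otimes\nabla\vp)$. So \eqref{sys} becomes
\begin{equation}\label{abs}
\partial_tU+\cA U=\eps\cN(U),
\end{equation}
where $\cA U=(\frac\nu2A_S\bw,-\Delta\phi-\lambda\phi)$ and
\[
\cN(U)=-\big(\dv(\bw\otimes\bw+\nabla\phi\otimes\nabla\phi),\ \bw\cdot\nabla\phi+g'(\phi)-\overline{g'(\phi)}\big).
\]

Let $X$ be the subspace of $\bV'\times L^2_0$ fixed by the natural action of $\Sigma$. In $X$, the operator $\cA$ is self-adjoint and bounded below, with compact resolvent and domain $X\cap(\bV\times H^2_N)$. Its kernel is $\{\mathbf 0\}\times K$, which we identify with $K$. Let $\Pi$ be the orthogonal projection onto $K$.

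The interpolation space $Z=[X,D(\cA)]_{7/8}$ embeds in $\mathbf L^4\times W^{1,4}$, and $W^{1,4}\subset L^\infty$. Hence $\cN:Z\to X$ is bounded and Lipschitz on bounded sets, uniformly in $\kappa$. Fix a ball of $Z$ centered at $0$ that contains the $2$-neighborhood of $\cO$. Let $\widetilde\cN$ be the composition of $\cN$ with the radial retraction onto this ball.

\begin{lemma}\label{l:cm}
For $\eps\le\eps_0(h)$ there is a rotation-equivariant map $\Psi=\Psi_\kappa:K\to Z\cap\ker\Pi$, bounded by $1$, $1$-Lipschitz, and continuous in $(\kappa,a)$, with the following properties. Put $W(a)=\Pi\widetilde\cN(a+\Psi(a))$. If $\dot a=\eps W(a)$, then $U=a+\Psi(a)$ solves \eqref{abs} as long as $a\in\cO$. Moreover, for $a\in\cO$ and $(\bw,\phi)=a+\Psi(a)$,
\begin{equation}\label{cm}
\|\Psi(a)\|_Z\le C\|g'(a)\|_{L^\infty},\qquad|W(a)+\Pi g'(\phi)|\le C\eps|W(a)| .
\end{equation}
\end{lemma}

\begin{proof}
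The construction is the standard one for center manifolds; see \cite[Chapter 6]{He}. Let $\Pi_>$ and $\Pi_<$ be the spectral projections of $\cA$ for $(0,\infty)$ and $(-\infty,0)$. Put $\mathcal G(t)=e^{-t\cA}\Pi_>$ for $t>0$ and $\mathcal G(t)=-e^{-t\cA}\Pi_<$ for $t<0$. For some $\beta>0$ we have $\|\mathcal G(t)\|_{X\to Z}\le C|t|^{-7/8}e^{-2\beta|t|}$. Consider
\[
U(t)=a+\eps\int_0^t\Pi\widetilde\cN(U(s))\,ds+\eps\int_\R\mathcal G(t-s)\widetilde\cN(U(s))\,ds .
\]
The right-hand side is a contraction, with constant $C_h\eps$, for the norm $\sup_te^{-\beta|t|}\|U(t)\|_Z$. Set $\Psi(a)=U(0)-a$. Its size and its Lipschitz constant are at most $C_h\eps$, and it depends continuously on $\kappa$. Uniqueness of the fixed point gives equivariance. Applied to time translates, it also gives $U(t)=a(t)+\Psi(a(t))$, where $a(t)=\Pi U(t)$ solves $\dot a=\eps W(a)$.

Thus $\widetilde\cN(U)$ is Lipschitz in time, and $U\in C^1(\R;X)\cap C(\R;D(\cA))$ by \cite[Section 3.2]{He}. Taking difference quotients, we find for every $t$ that
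\begin{equation}\label{Ut}
\|\partial_tU\|_Z\le C\eps|W(a)|\le C\eps\|\widetilde\cN(U)\|_X .
\end{equation}

Let $a\in\cO$. The first component of $\cN(a)$ vanishes in $\bV'$, since $\Delta a\nabla a=-\frac\lambda2\nabla a^2$. By \eqref{abs} and \eqref{Ut},
\[
\|\Psi(a)\|_Z\le C\|\cA U\|_X\le C\eps\|\cN(U)\|_X\le C\eps\|g'(a)\|_{L^\infty}+C_h\eps\|\Psi(a)\|_Z .
\]
This proves the first bound in \eqref{cm}.

By the second equation in \eqref{abs}, $\Delta\phi\nabla\phi$ differs from $(\partial_t\phi+\eps\bw\cdot\nabla\phi)\nabla\phi$ by a gradient. Testing the first equation with $\bw$ therefore gives
\[
\frac\nu2\|\nabla\bw\|^2=-(\partial_t\bw,\bw)-(\partial_t\phi+\eps\bw\cdot\nabla\phi,\eps\bw\cdot\nabla\phi)\le\|\partial_t\bw\|\|\bw\|+\frac14\|\partial_t\phi\|^2 .
\]
By \eqref{Ut}, $\|\bw\|_{\mathbf H^1}\le C\eps|W|$. As $W+\Pi g'(\phi)=-\Pi(\bw\cdot\nabla\phi)$, the second bound follows.
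\end{proof}

\subsection{One step of the oscillation}
Let $\rho_n=\rho(n\delta)$, $\ell_n=\ell(n\delta)$ and $c_0=e^{-\delta/4}-e^{-3\delta/4}>0$. Define
\[
\cB_n=[\rho_{n+1},\rho_n]^2\times[-3\zeta,3\zeta],\qquad
I_n^\pm=\rho\big([\sigma_n^\pm-\sqrt h,\sigma_n^\pm+\sqrt h]\big)\subset(\rho_{n+1},\rho_n).
\]
For small $\zeta$ and large $n$ we have $\cB_n\subset\xi(\cO)$. In $\cB_n$ we use the slow time $\tau=\eps e^{-n\delta}t$, so that $a'=V(a):=e^{n\delta}W(a)$. By equivariance, this induces a Lipschitz differential equation for $\xi=\xi(a)$, which depends continuously on $\kappa$.

\begin{lemma}\label{l:step}
One can fix $h$ and $\zeta$ so that, for every small $\eps$, there is $n_0$ with the following property. For all $n\ge n_0$ and all $\kappa$, the equation in $\cB_n$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\xi_\pm'\le-c/\ell_n$ if $\xi_\pm\notin I_n^\pm$ or $\kappa_n^\pm=0$;
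\item $\xi_\pm'>0$ if $\xi_\pm=\rho(\sigma_n^\pm)$ and $\kappa_n^\pm=2$;
\item every solution that stays in $\cB_n$ on $[0,T]$, with $T\le3\zeta/c_0$, obeys
\[
\big|(-1)^n(\xi_0(T)-\xi_0(0))-c_0T\big|\le\zeta/2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(a)\in\cB_n$. Put $\sigma_\pm=\sigma(\xi_\pm)\in[n\delta,(n+1)\delta]$, $e_\pm=e^{n\delta-\sigma_\pm}\in[e^{-\delta},1]$ and $\cE_n=e^{n\delta}\cE$.

\emph{Step 1: $V$ is almost a gradient.} By \eqref{flat} and \eqref{cm}, $\|\phi-a\|_{L^\infty}\le C_he^{-2n\delta/3}$. On the other hand, $\rho_{n-1}-\rho_n\ge cn^{-2}$ by \eqref{ell}. So, for large $n$, we have $y_\pm\le\rho_{n-1}$ between $a(x)$ and $\phi(x)$, and there $|g''|\le C_he^{-2n\delta/3}$. Hence $\|g'(\phi)-g'(a)\|_{L^\infty}\le C_he^{-4n\delta/3}$. Since $\nabla\cE=\Pi g'(a)$, \eqref{cm} gives
\begin{equation}\label{V}
|V+\nabla\cE_n|\le C\eps|V|+o(1).
\end{equation}

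\emph{Step 2: the gradient.} We have $G_\pm'(y)=e^{-\sigma}q_\pm(\sigma)/\ell(\sigma)$ with $\sigma=\sigma(y)$. By \eqref{ell}, $e^{-\sigma}/\ell(\sigma)$ is nonincreasing for $\sigma\ge2$, and $\ell(\sigma_\pm)=\ell_n(1+o(1))$. Thus
\begin{equation}\label{Gb}
\sup_{y\le\rho_n}|G_\pm'(y)|\le\frac{2e^{-n\delta}}{\ell_n},\qquad\int_0^{\rho_n}|G_\pm'|\,dy\le2e^{-n\delta}.
\end{equation}
In particular $|\cE_n|\le C$. Differentiating \eqref{red} and integrating by parts, we get
\begin{gather*}
\nabla\cE_n=\sum_\pm\Big(p_\pm\nabla\xi_\pm+e^{n\delta}\int_0^{\xi_\pm}G_\pm'(\xi_\pm-t)\,\nabla_a\alpha_\pm(a,\sqrt t)\,dt\Big),\\
p_\pm=e^{n\delta}\Big(A_\pm G_\pm'(\xi_\pm)+\int_0^{\xi_\pm}G_\pm'(\xi_\pm-t)\,\partial_t[\alpha_\pm(a,\sqrt t)]\,dt\Big).
\end{gather*}
Here $\partial_t[\alpha_\pm(a,\sqrt t)]=O(t^{-1/2})$, $\nabla_a\alpha_\pm=\nabla A_\pm+O(t^{1/2})$, and $t\le\rho_n=o(1)$. With \eqref{Gb} and \eqref{q} this yields
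\begin{equation}\label{grad}
\nabla\cE_n=\sum_\pm\big(p_\pm\nabla\xi_\pm+e_\pm\nabla A_\pm\big)+O(h)+o(1),\qquad
\ell_np_\pm=A_\pm e_\pm q_\pm(\sigma_\pm)+o(1).
\end{equation}
By \eqref{V} and \eqref{grad}, $\ell_n|V|\le C$. Since $\nabla\xi_+$ and $\nabla\xi_-$ are independent, also $|p_\pm|\le C(1+|V|)$.

\emph{Step 3: proof of \textup{(a)} and \textup{(b)}.} Scalar products of gradients of invariant functions are smooth functions of $\xi$. In $\cB_n$ they differ from their values at $a_*$ by $O(\zeta)+o(1)$. Therefore Lemma \ref{l:geo}(ii), \eqref{V} and \eqref{grad} give
\[
\ell_nA_\pm\xi_\pm'=-e_\pm q_\pm(\sigma_\pm)-\varrho\,e_\mp q_\mp(\sigma_\mp)+O(\zeta+\eps)+o(1).
\]
By \eqref{q}, the second term is at most $|\varrho|+Ch$ in absolute value. The first is at most $-e^{-\delta}+Ch$ in case (a), and at least $e^{-\delta}$ in case (b). Both assertions follow from \eqref{delta}.

\emph{Step 4: proof of \textup{(c)}.} In the same way,
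\begin{equation}\label{drift}
\xi_0'=e_--e_++O(h)+O\big((\zeta+\eps)(1+|V|)\big)+o(1).
\end{equation}
We may assume $T\le1$. By \eqref{V}, $\frac d{d\tau}\cE_n\le-\frac12|V|^2+o(1)$. Since $|\cE_n|\le C$, we obtain $\int_0^T|V|^2\,d\tau\le C$, and hence $\int_0^T|V|\,d\tau\le C\sqrt T$.

By (a), each $\xi_\pm$ spends a total time of at most $\ell_n\rho_n/c=o(1)$ outside $I_n^\pm$. At all other times $|\sigma_\pm-\sigma_n^\pm|\le\sqrt h$ for both signs, and then
\[
e_--e_+=(-1)^nc_0+O(\sqrt h).
\]
Integrating \eqref{drift}, we bound the left-hand side of (c) by
\[
C\sqrt h\,\zeta+C(\zeta+\eps)\sqrt\zeta+o(1).
\]
This is at most $\zeta/2$ if $h$ and $\zeta$ are small, $\eps\le\zeta$, and $n$ is large.
\end{proof}

\subsection{Completion of the proof}
We choose $\kappa$ so that a single orbit passes through all the points
\[
\Xi_n=(\rho_n,\rho_n,-(-1)^n\zeta),\qquad n\ge n_0 .
\]
Set $\kappa_n^\pm=0$ for $n<n_0$. Extend the vector field from $\cB_n$ to $\R^3$ by composing it with the nearest-point projection onto $\cB_n$. Properties (a) and (b) remain true for the extension. Let $\xi^n(\tau)$ be its solution starting at $\Xi_n$.

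The set of all sequences
\[
(\kappa_n^+,\kappa_n^-,T_n)_{n\ge n_0}\in\prod_{n\ge n_0}\Big([0,2]^2\times[\zeta/c_0,3\zeta/c_0]\Big)
\]
is convex, and compact in the product topology. Define a self-map of it by
\[
\kappa_n^\pm\mapsto\big[\kappa_n^\pm+\rho_{n+1}-\xi_\pm^n(T_n)\big],\qquad
T_n\mapsto\big[T_n+\zeta-(-1)^n\xi_0^n(T_n)\big],
\]
where the brackets denote projection onto the respective interval. The map is continuous, so it has a fixed point by the Schauder--Tychonoff theorem. We show that $\xi^n(T_n)=\Xi_{n+1}$ at this fixed point.

If $\xi_\pm^n(T_n)>\rho_{n+1}$, then $\kappa_n^\pm=0$. Property (a) gives $\xi_\pm^n(T_n)\le\rho_n-c\zeta/(c_0\ell_n)$. This is negative if $n_0$ was chosen large, a contradiction. If $\xi_\pm^n(T_n)<\rho_{n+1}$, then $\kappa_n^\pm=2$. By (b), $\xi_\pm^n$ cannot descend through $\rho(\sigma_n^\pm)>\rho_{n+1}$, again a contradiction. Hence $\xi_\pm^n(T_n)=\rho_{n+1}$.

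By (a), it follows that $\xi_\pm^n\in[\rho_{n+1},\rho_n]$ on $[0,T_n]$. As long as $|\xi_0^n|\le3\zeta$, (c) gives $|\xi_0^n|\le5\zeta/2$. So $\xi^n$ stays in $\cB_n$ on $[0,T_n]$.

If $(-1)^n\xi_0^n(T_n)<\zeta$, then $T_n=3\zeta/c_0$, and (c) gives $(-1)^n\xi_0^n(T_n)\ge3\zeta/2$. If $(-1)^n\xi_0^n(T_n)>\zeta$, then $T_n=\zeta/c_0$, and (c) gives $(-1)^n\xi_0^n(T_n)\le\zeta/2$. Both cases are impossible, so $\xi^n(T_n)=\Xi_{n+1}$.

For this $\kappa$, solve $\dot a=\eps W(a)$ with $\xi(a(0))=\Xi_{n_0}$. By uniqueness, $\xi(a(t))$ runs through the arcs $\xi^n$ one after another, and the $n$-th arc takes the time $e^{n\delta}T_n/\eps$. Hence $a(t)$ stays in a compact subset of $\cO$ for all $t\ge0$. Moreover $\xi_\pm(a(t))\to0$, while $\xi_0(a(t))$ crosses $[-\zeta,\zeta]$ infinitely often.

Each $z\in[-\zeta,\zeta]$ thus gives a limit point $a_z$ with $\xi(a_z)=(0,0,z)$. There $g'(a_z)=0$, so $\Psi(a_z)=0$ by \eqref{cm}. The solution $U=a+\Psi(a)$ of \eqref{abs} therefore accumulates in $Z$ at every $(\mathbf 0,a_z)$. These points lie on different rotation orbits.

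It remains to define the potential. By Lemma \ref{l:cm}, $\|\phi\|_{L^\infty}$ is bounded by a constant $L_0$ independent of $\eps$. Take a compactly supported $\chi_0\in\CM(\R)$ equal to $1$ near $[-L_0,L_0]$, and set
\[
f(s)=\FH(s)-\chi_0(s/\eps)\Big(\FH(s)+\frac\lambda2s^2\Big)+\eps^3g(s/\eps).
\]
Then $f\in\CM(-1,1)$, and \eqref{floc} holds on the range of $\vp=\eps\phi$. The function $\FH(s)+\frac\lambda2s^2$ vanishes to fourth order at $0$. So $f-\FH$ is supported in $\{|s|\le C\eps\}$ and has $C^2$ norm at most $C_h\eps$. For small $\eps$ this gives (i), including (A3). The pair $(\bv,\vp)=\eps U$ solves \eqref{sys}, and each $\eps a_z$ is an equilibrium.

By \eqref{Ut} and \eqref{abs}, $\partial_tU$ is bounded in $\mathbf L^4\times W^{1,4}$ and $U$ is bounded in $\bV\times H^2$. The second equation then bounds $\Delta\phi$ in $L^3$, and hence $\Delta\phi\nabla\phi$ in $\mathbf L^2$. Stokes regularity bounds $\bw$ first in $\mathbf W^{2,3/2}$ and then in $\mathbf H^2$. This is the regularity in (ii). It justifies testing \eqref{sys} with $\bv$ and $\mu$, which gives the energy identity.

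For the two scalar equations, delete $\bw$ from \eqref{abs}. For the nonconserved one, also delete the mean value and replace $L^2_0$ by $L^2$. The kernel of $\cA$ is still $K$, and Lemma \ref{l:cm} holds with $W=-\Pi g'(\phi)$. The rest of the proof is unchanged. \qed

\begin{thebibliography}{99}

\bibitem{BS} J.~M. Ball and Y. \c Seng\"ul, \emph{Quasistatic nonlinear viscoelasticity and gradient flows}, J. Dynam. Differential Equations 27 (2015), 405--442.

\bibitem{BM} E. Bierstone and P.~D. Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.) 10 (2004), 1--28.

\bibitem{GGW} A. Giorgini, M. Grasselli and H. Wu, \emph{On the mass-conserving Allen--Cahn approximation for incompressible binary fluids}, J. Funct. Anal. 283 (2022), 109631.

\bibitem{GHP} M. Grasselli, C. Hurm and A. Poiatti, \emph{Well-posedness and longtime behavior of the conserved Navier--Stokes--Allen--Cahn equations with unmatched viscosities and singular potential}, arXiv preprint, May 2026.

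\bibitem{GP} M. Grasselli and A. Poiatti, \emph{Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential}, arXiv preprint, 2025.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{PP} S. Park and R.~L. Pego, \emph{Convergence and non-convergence in a nonlocal gradient flow}, arXiv:2308.04281.

\bibitem{PR} P. Pol\'a\v cik and K.~P. Rybakowski, \emph{Nonconvergent bounded trajectories in semilinear heat equations}, J. Differential Equations 124 (1996), 472--494.

\bibitem{PS} P. Pol\'a\v cik and F. Simondon, \emph{Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains}, J. Differential Equations 186 (2002), 586--610.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

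\end{thebibliography}

\end{document}
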